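# Metric full abstraction for probabilistic process calculi and the cost of copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which behavioral distance the contexts of a probabilistic process calculus can observe, and how many copies of a process they need to observe it. For a discount factor $\lambda<1$, the symmetrized ready simulation distance is the coarsest pseudometric for which all probabilistic GSOS operators and all bounded-time success probabilities are uniformly continuous. On reactive processes it equals the bisimilarity metric. Let $\kappa=\lceil\log_{1/\lambda}(1/\epsilon)\rceil$. For processes of bounded branching, the number of copies needed to observe distance $\epsilon$ is a tower of exponentials of height $\kappa\pm O(1)$. For $n$-state processes, $\mathrm{poly}(1/\epsilon)\log n$ copies suffice. If the context has no nondeterminism, as in the experiments of Larsen and Skou, the optimal number for reactive processes is $(\log n)^{(1+o(1))\kappa}$ over a wide range of $\epsilon$. As an application, we obtain nearly optimal algorithms for certifying and learning black-box components in the bisimilarity metric.

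## 1. Introduction

Bisimulation metrics [DGJP04, DCPP06] measure how far apart two probabilistic processes are. They are useful for verification when a component can be replaced by a nearby one without much effect on the surrounding system. Gebler, Larsen and Tini [GLT16] formalized this requirement as uniform continuity of the language operators and established it for the standard operators. Gebler and Tini [GT15] gave rule formats that guarantee it.

In the classical theory, a congruence theorem is one half of the justification of a semantics. The other half is full abstraction: every distinction made by the semantics can be observed in some context. Bloom, Istrail and Meyer [BIM95] showed that GSOS contexts observe exactly ready simulation. Larsen and Skou [LS91] showed that experiments which copy a reactive probabilistic process observe exactly bisimilarity.

For a metric, full abstraction raises two questions.

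- Which is the coarsest metric that supports compositional reasoning?
- If two processes are at distance $\epsilon$, how large must a context be to tell them apart?

The second question cannot be avoided, since unrestricted copying amplifies small differences [CDL17]. It also has a practical side. A compositional proof starts from a bound on the distance between a component and its model, and for a real component this bound has to come from experiments.

Earlier answers are qualitative. For reactive processes, van Breugel et al. [BSW02, BMOW05] characterize bisimilarity and its metric topology by tests. For nondeterministic processes, CSP tests characterize a simulation preorder with combined transitions [DGHM08], and formats richer than probabilistic GSOS (PGSOS) characterize bisimilarity [DL12]. Ready similarity is known to be a PGSOS precongruence [CGT16], and ready simulation metrics and testing metrics are studied in [Cas18, CLT20]. The sampling algorithms of [KT21, CJN+25] assume that states are visible. We know of no earlier full abstraction theorem for PGSOS metrics, and of no matching bounds on the cost of observing a distance.

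We prove the following results.

1. The symmetrized ready simulation distance is the coarsest metric that makes all PGSOS operators and all bounded-time success probabilities uniformly continuous (Theorem 4.4). It equals the bisimilarity metric on reactive processes and is strictly coarser in general.
2. We determine how many process instances a context needs to observe distance $\epsilon$ (Theorems 5.3 and 6.3). In the table, branching is bounded, and the last column assumes that $\epsilon$ is in the range specified in those theorems.

   | | arbitrary processes | $n$-state processes |
   |---|---|---|
   | all PGSOS contexts | tower of height $\kappa\pm O(1)$ | $(\epsilon^{-1}\log n)^{\Theta(1)}$ |
   | deterministic contexts, reactive processes | tower of height $\kappa\pm O(1)$ | $(\log n)^{(1+o(1))\kappa}$ |

3. We give algorithms that certify a black-box reactive component against a finite specification, and that learn a finite-state one, in the bisimilarity metric. Their dependence on $\epsilon$ is optimal in the sense of Section 7.

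## 2. Preliminaries

### 2.1. Probabilistic transition systems

We fix a finite set $A$ of actions. It contains a success action $\surd$ and at least one other action. A *process* is a state of a countable probabilistic transition system [Seg95] in which each state has finitely many transitions $s\xrightarrow{a}\pi$ and each distribution $\pi$ has finite support. Processes of different systems are compared in the disjoint union.

The *menu* $I(s)$ is the set of actions enabled in $s$. A process has *$n$ states* if at most $n$ states are reachable from it. It has *branching $\beta$* if each reachable state has at most $\beta$ transitions. It is *reactive* if each reachable state $x$ has at most one $a$-transition for each $a$. We then write $\pi_{x,a}$ for the target of that transition.

We write $\pi(\varphi)$ for the expectation of $\varphi$, $\delta(x)$ for a Dirac distribution, $\mathrm{TV}$ for total variation distance, and $\|X\|_2=(\mathbb E X^2)^{1/2}$. Let $\mathrm{tow}(j)=1$ for $j\le0$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$ for $j\ge 0$. Let $\log^*x$ be the least $j\ge0$ with $\mathrm{tow}(j)\ge x$.

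Throughout, $\lambda\in(0,1)$ is fixed, $\epsilon\in(0,1/2]$, $n\ge2$, and
$$\kappa=\lceil\log_{1/\lambda}(1/\epsilon)\rceil .$$
The letters $c,C$ denote positive constants that depend only on $\lambda$, $A$ and $\beta$. Their values may change between occurrences.

### 2.2. Behavioral metrics

A *hemimetric* is a $[0,1]$-valued function on pairs of processes that vanishes on the diagonal and satisfies the triangle inequality. For a function $h$ on pairs, the Kantorovich lifting $\mathbf K(h)(\pi,\rho)$ is the least expectation of $h$ under a coupling of $\pi$ and $\rho$. If $h$ is a hemimetric, then $\mathbf K(h)$ satisfies the triangle inequality and is at most $\mathrm{TV}$.

We use Kantorovich duality in the following form. For a hemimetric $h$ and distributions $\pi,\rho$ there is a *potential*, that is, a function $\varphi$ from processes to $[0,1]$ with
$$\varphi(y)-\varphi(x)\le h(y,x)\ \text{ for all }x,y,\qquad \pi(\varphi)-\rho(\varphi)=\mathbf K(h)(\pi,\rho).$$
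Indeed, let $u,v$ be an optimal solution of the dual transport program, with constraints $u(y)-v(x)\le h(y,x)$. Take $\varphi(z)=\min_{x\in\mathrm{supp}\,\rho}(v(x)+h(z,x))$ and add a constant.

**Definition 2.1 (Behavioral distances).** With $\max\emptyset=0$, let
$$\Phi(h)(s,t)=\begin{cases}1&\text{if }I(s)\ne I(t),\\ \lambda\,\max_{s\xrightarrow{a}\pi}\ \min_{t\xrightarrow{a}\rho}\ \mathbf K(h)(\pi,\rho)&\text{otherwise.}\end{cases}$$
Put $\mathbf r_0=\mathbf d_0=0$ and
$$\mathbf r_{k+1}=\Phi(\mathbf r_k),\qquad \mathbf d_{k+1}(s,t)=\max\{\Phi(\mathbf d_k)(s,t),\Phi(\mathbf d_k)(t,s)\}.$$
The limits are the *ready simulation distance* $\mathbf r$ and the *bisimilarity metric* $\mathbf d$. Let $\bar{\mathbf r}(s,t)=\max\{\mathbf r(s,t),\mathbf r(t,s)\}$.

Both recursions are monotone $\lambda$-contractions in the supremum norm. Hence the limits are fixed points, and
$$\mathbf r_k\le\mathbf r\le\mathbf r_k+\lambda^k,\qquad \mathbf d_k\le\mathbf d\le\mathbf d_k+\lambda^k.$$
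By induction, $\mathbf r_k$ is a hemimetric, $\mathbf d_k$ is a pseudometric, and $\mathbf r_k\le\mathbf d_k$, with equality on reactive processes. The metric $\mathbf d$ is the one used in [GLT16].

**Example 2.2.** Let $s=a.(a.\surd.0+a.0)$ and $t=s+a.a.0$. Then $\bar{\mathbf r}(s,t)=0$ and $\mathbf d(s,t)=\lambda^2$.

### 2.3. PGSOS specifications

A PGSOS rule [Bar04, GLT16] has a conclusion $f(x_1,\dots,x_n)\xrightarrow{a}\theta$ with distinct variables $x_i$. Its finitely many premises are positive, $x_i\xrightarrow{a'}\mu$ with distinct variables $\mu$, or negative, stating that $x_i$ has no $a'$-transition. The target $\theta$ is built from the variables $\mu$ and the expressions $\delta(u)$, for terms $u$ over the $x_i$, by convex sums and operators. The expression $g(\theta_1,\dots,\theta_l)$ denotes the law of $g$ applied to independent samples of the $\theta_i$.

We assume that each operator has finitely many rules and that convex sums are finite. Closed terms are then processes. Any process can be added to a specification by means of constants.

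## 3. Contexts as tests

We first put contexts into a form in which their use of the argument can be counted. We then show that they observe no more than $\mathbf r$.

### 3.1. Flat operators

**Definition 3.1 (Flat operator).** A family of operators is *flat* if each rule for a member of rank $n$ has a target
$$\sum_j p_j\; g_j\big(\delta(x_1),\dots,\delta(x_n),\mu_{j,1},\dots,\mu_{j,m_j}\big),$$
where the $g_j$ belong to the family. The $\mu_{j,l}$ are variables of the premises and need not be distinct.

A flat operator keeps all process instances that it has received and appends fresh samples of their transitions. Its rank counts the instances created so far. The next lemma is a variant of the ruloid construction [BIM95, CGT16].

**Lemma 3.2.** *For every term $u$ over $x_1,\dots,x_n$ there is, in a disjoint extension, a flat operator $[u]$ of rank $n$ such that $[u](\vec s)$ is bisimilar to $u(\vec s)$ for all closed $\vec s$.*

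*Proof.* Fix menus $J_1,\dots,J_n$. By induction on $u$ we construct finitely many derived rules with source $u$. Their premises state that $x_i$ has menu $J_i$ and name some transitions of the $x_i$. When $\vec s$ has these menus, their instances are exactly the transitions of $u(\vec s)$.

For a variable this is immediate. Let $u=f(u_1,\dots,u_l)$. By induction the menu of each $u_i(\vec s)$ is determined by $J_1,\dots,J_n$, which decides the negative premises of the rules for $f$. For each positive premise choose a derived rule for the corresponding $u_i$, with fresh distribution variables, and substitute its target for the variable of the premise.

By induction on distribution terms, each resulting target is a finite convex combination of laws of terms $v(x_1,\dots,x_n,X_1,\dots,X_m)$. Here the $X_l$ are independent samples of premise variables $\mu_l$. Replace each such law by $[v](\delta(x_1),\dots,\delta(x_n),\mu_1,\dots,\mu_m)$ to obtain the rules for $[u]$. The pairs $([u](\vec s),u(\vec s))$ form a bisimulation. ∎

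### 3.2. Tests and their size

Let $V_T(p)$ be the maximal probability that $p$ reaches, within $T$ steps, a state that enables $\surd$. Thus $V_T(p)=1$ if $\surd\in I(p)$. Otherwise $V_0(p)=0$ and $V_{T+1}(p)=\max_{p\xrightarrow{a}\pi}\pi(V_T)$. The maximum ranges over schedulers that see the entire state, including the states of the argument processes.

**Definition 3.3 (Test).** A *test* $\tau=(f,T)$ consists of a unary flat operator and a time bound. Its *size* is the largest rank of an operator reachable from $f$ through at most $T$ rule targets. Its *success probability* on $s$ is $P_\tau(s)=V_T(f(s))$. It *separates* $s$ from $t$ if $P_\tau(s)-P_\tau(t)\ge1/2$.

By Lemma 3.2, every PGSOS context observed for a bounded time is a test. For a fixed branching bound $\beta$, let $N(\epsilon)$ be the least $N$ such that all processes $s,t$ with $\mathbf r(s,t)\ge\epsilon$ are separated by a test of size at most $N$. Define $N(n,\epsilon)$ in the same way for processes with $n$ states.

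### 3.3. Continuity of contexts

**Proposition 3.4.**

(a) *Let $f$ be a flat operator of rank $n$, and suppose that all operators reachable from it in at most $T$ steps have rank at most $N$. Then*
$$\mathbf r_T(f(\vec s),f(\vec t))\le(1+1/\lambda)^{N-n}\sum_i\mathbf r(s_i,t_i).$$

(b) *For all processes, $V_T(s)-V_T(t)\le\lambda^{-T}\,\mathbf r_{T+1}(s,t)$.*

*Proof.* (a) We use induction on $T$. Let $\sigma=\sum_i\mathbf r(s_i,t_i)$. We may assume $T\ge1$ and $\sigma<1$. Then $s_i$ and $t_i$ have equal menus, so the same rules apply to $f(\vec s)$ and $f(\vec t)$.

Consider a transition of $f(\vec s)$. Match each transition $s_i\xrightarrow{a}\pi$ used in its premises by some $t_i\xrightarrow{a}\rho$ with $\mathbf K(\mathbf r)(\pi,\rho)\le\sigma/\lambda$, and apply the same rule. Couple equal summands of the two targets, and couple corresponding samples optimally. In a summand with $m$ samples, the expected sum of the distances of all arguments is at most $(1+m/\lambda)\sigma\le(1+1/\lambda)^m\sigma$. Now apply the induction hypothesis to the operator of that summand, which has rank $n+m$.

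(b) The claim is trivial if the menus differ, if both contain $\surd$, or if $T=0$ and neither contains $\surd$. Otherwise take an optimal transition $\pi$ of $s$ and its best match $\rho$ from $t$. By induction,
$$\pi(V_{T-1})-\rho(V_{T-1})\le\lambda^{-(T-1)}\mathbf K(\mathbf r_T)(\pi,\rho)\le\lambda^{-T}\mathbf r_{T+1}(s,t).\qquad∎$$

## 4. Full abstraction

We now construct tests that detect $\mathbf r(s,t)\ge\epsilon$. A test cannot see the states that it samples, but it can ask the scheduler to name them. It checks the names statistically and then verifies one randomly chosen name recursively. This way of reducing one claim to another is borrowed from interactive proofs [LFKN92].

### 4.1. Verifying a claim

A *dictionary* of depth $k$ consists of finite nonempty sets $Y_0,\dots,Y_k$ of processes such that, for $j\ge1$, the transitions of $Y_j$ lead to distributions over $Y_{j-1}$. Let $B\ge1$ bound the number of transitions of each member. Put
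$$\eta_j=(\lambda/2)^j,\qquad w_0=0,\qquad w_j=\lambda(w_{j-1}+\eta_j).$$
Then $w_j\le\lambda^j$. Fix a sample size $m$ and sets $F_1,\dots,F_k$ of functions from processes to $[0,1]$.

For a claim $y\in Y_j$ and an instance $x$, the procedure $\mathrm{Check}_j(y,x)$ runs as follows.

1. If $j=0$, pass. Otherwise fail if $I(y)\ne I(x)$, and pass if both menus are empty.
2. Choose a transition $y\xrightarrow{a}\pi$ uniformly at random.
3. Let the scheduler choose a transition $x\xrightarrow{a}\rho$. Draw $X_1,\dots,X_m$ from $\rho$.
4. Let the scheduler choose $y_1,\dots,y_m\in Y_{j-1}$ such that $\frac1m\sum_i\varphi(y_i)\ge\pi(\varphi)-\eta_j$ for all $\varphi\in F_j$. Fail if there is no such tuple.
5. Choose $i$ uniformly at random and run $\mathrm{Check}_{j-1}(y_i,X_i)$.

This procedure is a flat PGSOS specification. The operator name stores the control data. Step 1 uses premises, and steps 2 and 5 use convex sums. Step 3 is a single rule in whose target $\mu$ occurs $m$ times. Step 4 has one rule for each admissible tuple. Failure is an operator without rules, and none of these steps is labeled $\surd$.

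**Lemma 4.1.** *Let $S$ be a set of processes closed under transitions. Suppose that $F_j$ contains an $\mathbf r_{j-1}$-potential for $(\pi,\rho)$ whenever $\pi$ is the target of a transition of $Y_j$ and $\rho$ is the target of a transition of $S$. Then for $y\in Y_j$, $x\in S$ and every scheduler, $\mathrm{Check}_j(y,x)$ fails with probability at least $B^{-j}(\mathbf r_j(y,x)-w_j)$.*

*Proof.* We use induction on $j$. We may assume that $j\ge1$, that the menus agree, and that $\mathbf r_j(y,x)>w_j$. With probability at least $1/B$, step 2 selects a transition attaining the maximum in Definition 2.1. Whichever $\rho$ the scheduler then chooses, some potential $\varphi\in F_j$ satisfies $\pi(\varphi)-\rho(\varphi)\ge\mathbf r_j(y,x)/\lambda$.

Every admissible tuple satisfies
$$\frac1m\sum_i\mathbf r_{j-1}(y_i,X_i)\ \ge\ \pi(\varphi)-\eta_j-\frac1m\sum_i\varphi(X_i).$$
By induction, the failure probability given the samples is therefore at least
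$$B^{-(j-1)}\Big(\pi(\varphi)-\eta_j-\frac1m\sum_i\varphi(X_i)-w_{j-1}\Big).$$
This also holds when no tuple is admissible. The expectation of this bound is at least $B^{-(j-1)}(\mathbf r_j(y,x)-w_j)/\lambda$. Multiplying by $1/B$ proves the claim. ∎

Let $\gamma=(\lambda/B)^k$. For $y\in Y_k$, the test $\tau_y$ runs $\mathrm{Check}_k(y,\cdot)$ on its argument $\lceil3/\gamma\rceil$ times and enables $\surd$ if all runs pass. Its time bound is large enough for all runs to finish, and its size is at most $1+4km/\gamma$. It has two properties.

- **Soundness.** Under the hypothesis of Lemma 4.1, if $t\in S$ and $\mathbf r_k(y,t)\ge2\lambda^k$, then $P_{\tau_y}(t)\le e^{-3}<1/16$.
- **Completeness.** Suppose that on $s$ some scheduler has a way to choose labels which keeps the menus of claim and instance equal, and which is inadmissible with probability at most $\gamma/(64k)$ at each execution of step 4. Then $P_{\tau_y}(s)\ge15/16$.

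### 4.2. Separating tests

**Proposition 4.2.** $N(n,\epsilon)\le\epsilon^{-c}\log n$.

*Proof.* Let $k$ be least with $4\lambda^k\le\epsilon$. Take every $Y_j$ to be the set of states of $s$, let $S$ be the set of states of $t$, and let $y=s$ and $B=\beta$. Each $F_j$ needs at most $(\beta n)^2$ potentials. Soundness applies because $\mathbf r_k(s,t)\ge3\lambda^k$.

On $s$, the scheduler chooses $\rho=\pi$ and $y_i=X_i$. By Hoeffding's inequality this tuple is inadmissible with probability at most $(\beta n)^2e^{-2m\eta_k^2}$. So $m=O(\eta_k^{-2}\log(\beta nk/\gamma))$ suffices. The size is at most $C^k\log n$. ∎

For arbitrary processes we use a universal dictionary. Here we also allow $\beta=\infty$. Let $R_0=\{0\}$ and $M_j=\lceil4|R_{j-1}|/\eta_j^2\rceil$. Let $R_j$ consist of all processes with at most $\beta$ transitions, each leading to a distribution over $R_{j-1}$ whose probabilities are multiples of $1/M_j$. Processes with the same set of transitions are identified, so $R_j$ is finite.

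For finite $\beta$ we have
$$|R_j|\le\mathrm{tow}(j+c).\tag{4.1}$$
To see this, note that $|R_j|\le(|A|(M_j+1)^{|R_{j-1}|}+1)^\beta$. Hence $u_j=|R_j|+j+1$ satisfies $\log u_j\le Cu_{j-1}^2$. For a large constant $K$ this gives $Ku_j^3\le2^{Ku_{j-1}^3}$, and (4.1) follows.

Define $\mathrm{rd}_j(x)\in R_j$ by $\mathrm{rd}_0(x)=0$ and the following recursion. Replace the target of each transition of $x$ by its image under $\mathrm{rd}_{j-1}$, rounded to multiples of $1/M_j$. The rounding error in total variation is at most $|R_{j-1}|/M_j\le\eta_j/2$. By induction, $\mathbf d_j(x,\mathrm{rd}_j(x))\le w_j\le\lambda^j$.

**Proposition 4.3.** *For every $k\ge1$ there are tests $\tau_y$, $y\in R_k$, with the following property. If $s$ has branching $\beta$ and $y=\mathrm{rd}_k(s)$, then $P_{\tau_y}(s)\ge15/16$, and $P_{\tau_y}(t)\le1/16$ for every process $t$ with $\mathbf r(s,t)\ge4\lambda^k$. For finite $\beta$, these tests have size at most $\mathrm{tow}(k+c)$.*

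*Proof.* Take $Y_j=R_j$ and let $F_j$ contain all functions into $[0,1]$. Step 4 then requires the empirical distribution of the labels to be within $\eta_j$ of $\pi$ in total variation. Soundness applies because
$$\mathbf r_k(y,t)\ge\mathbf r_k(s,t)-\mathbf d_k(s,y)\ge2\lambda^k.$$

On $s$, the scheduler maintains the invariant that the claim is $\mathrm{rd}_j(x)$. It chooses a transition of $x$ that was rounded to $\pi$, and labels $X_i$ by $\mathrm{rd}_{j-1}(X_i)$. The labels are independent, and their law is within $\eta_j/2$ of $\pi$. By Hoeffding's inequality and a union bound over the subsets of $R_{j-1}$, they are inadmissible with probability at most $2^{|R_{j-1}|}e^{-m\eta_j^2/2}$.

So $m=O(\eta_k^{-2}(\max_{j<k}|R_j|+\log(k/\gamma)))$ suffices. The size bound follows from (4.1). ∎

### 4.3. The coarsest compositional metric

Call a specification *rich* if it contains the countably many operators used by the tests of Proposition 4.3 for $\beta=\infty$. Every specification has a rich disjoint extension. Call a pseudometric on closed terms *compositional* if every operator and every function $V_T$ is uniformly continuous with respect to it.

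**Theorem 4.4 (Metric full abstraction).**

(a) *In every PGSOS specification, $\bar{\mathbf r}$ is compositional.*

(b) *In a rich specification, let $D$ be any compositional pseudometric. For every $\epsilon>0$ there is $\epsilon'>0$ such that $D(s,t)<\epsilon'$ implies $\bar{\mathbf r}(s,t)<\epsilon$.*

(c) *For all processes, $\mathbf r(s,t)=0$ if and only if $P_\tau(s)\le P_\tau(t)$ for all tests $\tau$.*

*Proof.* (a) By Lemma 3.2 and Proposition 3.4(a), for every operator $f$ and every $T$ there is a constant $L_T$ with
$$\bar{\mathbf r}(f(\vec s),f(\vec t))\le\lambda^T+L_T\sum_i\bar{\mathbf r}(s_i,t_i).$$
This gives uniform continuity of $f$. Proposition 3.4(b) handles $V_T$.

(b) Choose $k$ with $4\lambda^k\le\epsilon$. Each of the finitely many functions $P_{\tau_y}$, $y\in R_k$, is the composition of an operator with some $V_T$. It is therefore uniformly continuous for $D$. Choose $\epsilon'$ so that each of them varies by less than $1/2$ on pairs with $D(s,t)<\epsilon'$. For such a pair, Proposition 4.3 excludes both $\mathbf r(s,t)\ge\epsilon$ and $\mathbf r(t,s)\ge\epsilon$.

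(c) One direction is Proposition 3.4 and the other is Proposition 4.3. ∎

Thus uniform continuity, the criterion proposed in [GLT16], singles out a coarsest metric up to uniform equivalence. On reactive processes this is the bisimilarity metric. In general it is not, as Example 2.2 shows.

## 5. Lower bounds

### 5.1. Processes that share a secret

Both of our main lower bounds use one family of reactive processes over a single action $a$. It is an iterated form of Shamir's secret sharing scheme [Sha79].

Fix a power of two $b\ge4$. For $j\ge1$ put $b_j=\min\{\mathrm{tow}(j+1),b\}$, and let $\mathbb F_j$ be the field with $b_j^2$ elements. Each process of level $j$ has a *secret* in a set $\Sigma_j$, where
$$\Sigma_0=\{0,\dots,255\},\qquad \Sigma_j=\mathbb F_j^{\,b_j}.$$
There are injections $\iota_j\colon\mathbb F_j^2\to\Sigma_{j-1}$. For $j=1$ both sets have 256 elements. For $j>1$ we have $b_j^4\le2^{4b_{j-1}}\le b_{j-1}^{2b_{j-1}}$.

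- The processes of level 0 are $a^i.0$ for $i\in\Sigma_0$. The secret of $a^i.0$ is $i$.
- The processes of level $j\ge1$ are the polynomials $P$ over $\mathbb F_j$ of degree less than $2b_j$. The secret of $P$ is the vector of its $b_j$ highest coefficients. Its only transition is labeled $a$. It chooses $z\in\mathbb F_j$ uniformly and moves to a uniformly random process of level $j-1$ with secret $\iota_j(z,P(z))$.

The levels up to $h$ contain at most $256+hb^{4b}$ states.

**Lemma 5.1.** *Two processes of level $h$ with different secrets are at distance at least*
$$\Delta_h=\lambda^{254+h}\prod_{j=1}^h(1-2/b_j).$$

*Proof.* At level 0, $\mathbf d(a^i.0,a^{i'}.0)=\lambda^i$ for $i<i'$. Two different polynomials of level $j$ agree on fewer than $2b_j$ of the $b_j^2$ points. Under every coupling, their successors therefore have different secrets with probability at least $1-2/b_j$. So their distance is at least $\lambda(1-2/b_j)\Delta_{j-1}$. ∎

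Since $\prod_{i\ge1}(1-2^{-i})>1/4$, the product in Lemma 5.1 is at least $\frac14(1-2/b)^h$. It is at least $1/4$ if $b_1,\dots,b_h$ are distinct.

### 5.2. A lower bound for all tests

A scheduler sees the secrets, so hiding them does not defeat general tests. Instead we build two processes for which the scheduler can pretend that either one is the other.

**Proposition 5.2.** *For every $N\ge1$ there are reactive processes $s,t$ over one action, with at most $2^{cN^3}$ states and $\mathbf d(s,t)\ge\lambda^{\log^*N+c}$, such that $|P_\tau(s)-P_\tau(t)|\le1/8$ for every test $\tau$ of size at most $N$.*

*Proof.* **Construction.** Let $m=8N$, $q=8N^2$ and $U=\{1,\dots,q\}\times\{0,1\}^{2m}$. Let $b$ be the least power of two with $b\ge8N$, and let $h$ be least with $b_h=b$. Then $h\le\log^*N+c$ and $|\Sigma_h|=b^{2b}\ge|U|$. By Lemma 5.1 there are processes $p_{z,w}$, for $(z,w)\in U$, at pairwise distance at least $\Delta=\lambda^{254+h}/4$.

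For a sequence $G=(G_1,\dots,G_i)$ of $i<2m$ functions $\{1,\dots,q\}\to\{0,1\}$, let
$$U_G=\{(z,w)\in U: w_l=G_l(z)\text{ for all }l\le i\}.$$
The process $x_G$ performs $a$ and moves to $p_{z,w}$, with $(z,w)$ uniform in $U_G$.

The process $s$ performs $a$, chooses $i$ uniformly from $\{0,2,\dots,2m-2\}$, and moves to $x_G$ for a uniformly random $G$ of length $i$. The process $t$ does the same with $i\in\{1,3,\dots,2m-1\}$. The number of states is $2^{O(N^3)}$.

If $G$ and $G'$ have different lengths, then $|U_G|$ and $|U_{G'}|$ differ by a factor of at least 2. The uniform distributions on these sets are thus at total variation distance at least $1/2$. Hence $\mathbf d(x_G,x_{G'})\ge\lambda\Delta/2$ and $\mathbf d(s,t)\ge\lambda^2\Delta/2$.

**Indistinguishability.** Let $(u,v)$ be $(s,t)$ or $(t,s)$. We show that $P_\tau(v)\ge P_\tau(u)-1/8$. Fix an optimal scheduler for the test. It chooses a rule as a function of the current term and the remaining time.

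On $v$ we use a scheduler that keeps an *imagined run*. In this run, $v$ is replaced by $u$, and every instance $x_G$ is replaced by $x_{G^-}$. Here $G^-$ is $G$ without its last function, and $G^-=G$ if $G$ is empty. The scheduler chooses the rule that the optimal scheduler chooses in the imagined run. The replacements preserve menus. So this rule is applicable, and the real run succeeds exactly when the imagined run does.

Reveal the samples one at a time. We compare the law of each imagined sample, given the imagined past, with its law in a genuine run on $u$.

- For a sample of $v$, shortening the sequence produces the transition of $u$, up to total variation distance $1/m$.
- Consider a sample of an instance $x_G$ with $G$ of length $i\ge1$. All choices of the scheduler depend only on the imagined past. Given that past, $G_i$ is therefore uniform among the functions consistent with the earlier samples of this instance. In the new sample, $z$ is uniform. If $z$ has not occurred before for this instance, then $w_i$ is a fair bit, just as for $x_{G^-}$. The total variation distance is at most $N/q$.
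- All other samples, and the probabilistic choices of the test, have the correct law.

There are fewer than $N$ samples. So the imagined run and a genuine run on $u$ differ in total variation by at most $N\max\{1/m,N/q\}=1/8$. ∎

**Theorem 5.3.** *Fix a finite branching bound $\beta\ge1$.*

(a) $\mathrm{tow}(\kappa-c)\le N(\epsilon)\le\mathrm{tow}(\kappa+c)$.

(b) $N(n,\epsilon)\le\epsilon^{-c}\log n$. *If $n\ge c$ and $\kappa\ge\log^*n+c$, then also*
$$N(n,\epsilon)\ge c^{-1}\max\{(\log n)^{1/3},\,1/\epsilon\}.$$

*Proof.* The upper bounds are Propositions 4.3 and 4.2. For the lower bounds, recall that $\mathbf r=\mathbf d$ on reactive processes. Apply Proposition 5.2 with $N=\mathrm{tow}(\kappa-C)$ for (a), and with $N=\lfloor(\log n)^{1/3}/C\rfloor$ for (b).

For the term $1/\epsilon$, let $t=a.0$. Let $s$ perform $a$ and move to $a.0$ with probability $\epsilon/\lambda$, and to $0$ otherwise. Then $\mathbf d(s,t)=\epsilon$. Runs on $s$ and on $t$ can be coupled to agree until a sample of $s$ yields $a.0$. So the success probabilities of a test of size $N$ differ by at most $N\epsilon/\lambda$. ∎

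The lower bounds allow negative premises, unrestricted running time and schedulers that see all states. No PGSOS context avoids the tower.

## 6. Deterministic tests

The tests of Section 4 rely on the scheduler's knowledge of the sampled states. An experimenter facing a black box has no such help.

Call a test *deterministic* if at most one rule applies for each operator and each tuple of menus. Its targets may still make probabilistic choices. On reactive processes, such a test is a randomized algorithm that reads menus, retains instances, and draws fresh samples of their transitions. Conversely, every such algorithm with a finite decision tree is a deterministic test. These are adaptive versions of the experiments of [LS91].

In this section and the next, all processes are reactive and $\alpha=|A|$. Define $N^{\det}(\epsilon)$ and $N^{\det}(n,\epsilon)$ as before, for deterministic tests and reactive processes.

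### 6.1. Perfect secrecy

**Proposition 6.1.** *In the family of Section 5.1, let $s_\sigma$ perform $a$ and move to a uniformly random process of level $h$ with secret $\sigma$. For every deterministic test of size at most $\prod_{j=1}^h(b_j+1)$, the success probability on $s_\sigma$ does not depend on $\sigma$.*

*Proof.* Consider first a fixed finite rooted tree. Label its root by a uniformly random process of level $j$ with secret $\sigma$. Label each other node, down to depth $j$, by an independent sample of the transition of its parent's label. We claim that, if fewer than $\prod_{i\le j}(b_i+1)$ nodes have depth $j$, then the joint law of their labels does not depend on $\sigma$.

For $j=0$ the claim is vacuous. For $j\ge1$, call a child of the root *heavy* if its subtree contains at least $\prod_{i<j}(b_i+1)$ nodes of depth $j$. At most $b_j$ children are heavy. Given the root polynomial $P$, the subtrees are independent.

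By induction, the law of the depth-$j$ labels below a child that is not heavy does not depend on $P$. The heavy subtrees depend on $P$ only through at most $b_j$ pairs $(z,P(z))$. The $b_j$ lowest coefficients of $P$ are uniform, so its values at up to $b_j$ distinct points are independent and uniform, whatever $\sigma$ is. This proves the claim.

Now fix the probabilistic choices of the test. A possible transcript lists the samples requested and the menus observed, and it determines a finite tree of instances. Its probability is the probability of seeing those menus in that fixed tree. All instances above level 0 have menu $\{a\}$, and all other menus are determined by the labels at level 0. Apply the claim to the subtree of each child of $s_\sigma$. The probability of the transcript does not depend on $\sigma$. ∎

### 6.2. Identifying a hidden state

We now show that a factor logarithmic in the number of states per level is also sufficient. The proof combines minimum distance estimation [Yat85] with multilevel sampling [Gil08]. Recursive multilevel sampling has been used for nested expectations in [SW23].

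Let $Y_0,\dots,Y_k$ be a dictionary with $|Y_j|\le M$. We measure how badly it fits a process $x$ by $e_0(x)=0$ and
$$\bar e_j(x)=\Big(\sum_{a\in I(x)}\pi_{x,a}(e_{j-1}^2)\Big)^{1/2},\qquad e_j(x)=3\min_{y\in Y_j}\mathbf d_j(x,y)+4\bar e_j(x).$$

**Lemma 6.2.** *For $j\le k$ and $\ell\ge0$ there is an algorithm $\mathrm{Id}_j(x,\ell)$ that draws at most $(C\log 2M)^j\,8^\ell$ samples and returns an element of $Y_j$, such that for every reactive process $x$,*
$$\|\mathbf d_j(x,\mathrm{Id}_j(x,\ell))\|_2\le2^{-\ell}+e_j(x).$$

*Proof.* If $j=0$ or $\ell=0$, return a fixed element of $Y_j$. Now let $j,\ell\ge1$.

Let $F$ consist of the zero function and one $\mathbf d_{j-1}$-potential for each ordered pair of transition targets of $Y_j$. For a signed measure $\sigma$, put $\|\sigma\|_F=\max_{\varphi\in F}|\sigma(\varphi)|$. Then $\|\pi-\rho\|_F\le\mathbf K(\mathbf d_{j-1})(\pi,\rho)$, with equality for transition targets of $Y_j$.

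Let $\Lambda=\lceil8(1+\ln(2\alpha^2M^2+2))\rceil$. For independent copies $Z_1,\dots,Z_m$ of a bounded random vector $Z\in\mathbb R^F$,
$$\mathbb E\Big\|\frac1m\sum_iZ_i-\mathbb EZ\Big\|_\infty^2\le\frac{\Lambda}{m}\,\mathbb E\|Z\|_\infty^2.\tag{6.1}$$
This is a form of Nemirovski's inequality [DGVW10]. Symmetrization costs a factor 4. Given the $Z_i$, Hoeffding's inequality shows that the squared norm of their sum with random signs exceeds $2(\ln(2|F|)+u)\sum_i\|Z_i\|_\infty^2$ with probability at most $e^{-u}$. Integrating over $u$ gives (6.1).

**The algorithm.** Let $L=\ell+\lceil\log_2(4\sqrt\alpha)\rceil$ and $m_l=400\Lambda\,6^{L-l}$. For each $a\in I(x)$ and each $l=1,\dots,L$, draw $m_l$ samples $X$ of $\pi_{x,a}$. On each sample run $\mathrm{Id}_{j-1}(X,l)$ and $\mathrm{Id}_{j-1}(X,l-1)$, with results $y'$ and $y''$. Let $\sigma_{a,l}$ be the average of $\delta(y')-\delta(y'')$ over these samples. Put
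$$\sigma_a=\delta(y_0)+\sum_{l=1}^L\sigma_{a,l},$$
where $y_0$ is the fixed output of $\mathrm{Id}_{j-1}(\cdot,0)$. Among the $y\in Y_j$ with $I(y)=I(x)$, return one that minimizes $\max_a\|\sigma_a-\pi_{y,a}\|_F$. If there is none, return any element of $Y_j$.

**Estimation error.** Write $e=\pi_{x,a}(e_{j-1}^2)^{1/2}$. The sum defining $\mathbb E\sigma_a$ telescopes to the law of $\mathrm{Id}_{j-1}(X,L)$. By induction,
$$\|\mathbb E\sigma_a-\pi_{x,a}\|_F\le2^{-L}+e.$$
At level $l$ we have $\|\mathbf d_{j-1}(y',y'')\|_2\le3\cdot2^{-l}+2e$. By (6.1) and Minkowski's inequality, the $L^2$-norm of $\|\sigma_a-\mathbb E\sigma_a\|_F$ is at most
$$\frac1{20}\sum_{l=1}^L6^{-(L-l)/2}\,(3\cdot2^{-l}+2e)\le2^{-L}+e.$$
So $\xi=\max_a\|\sigma_a-\pi_{x,a}\|_F$ satisfies $\|\xi\|_2\le2\sqrt\alpha\,2^{-L}+2\bar e_j(x)$.

**Selection error.** Let $y$ be the output, and let $y^*\in Y_j$ be nearest to $x$. If $I(y^*)\ne I(x)$, then $e_j(x)\ge3$ and there is nothing to prove. Otherwise the choice of $y$ gives
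$$\mathbf d_j(y,y^*)=\lambda\max_a\|\pi_{y,a}-\pi_{y^*,a}\|_F\le2\lambda\max_a\|\sigma_a-\pi_{y^*,a}\|_F\le2\xi+2\mathbf d_j(x,y^*).$$
Hence $\mathbf d_j(x,y)\le3\mathbf d_j(x,y^*)+2\xi$, which yields the stated error bound.

**Cost.** Suppose that $\mathrm{Id}_{j-1}(\cdot,l)$ draws at most $H^{j-1}8^l$ samples, where $H\ge1$. Then $\mathrm{Id}_j(\cdot,\ell)$ draws at most
$$\alpha\sum_{l=1}^L3m_lH^{j-1}8^l\le4800\,\alpha\Lambda\,H^{j-1}8^L.$$
This is at most $H^j8^\ell$ for $H=C\log2M$. ∎

### 6.3. The cost of deterministic testing

**Theorem 6.3.**

(a) $\mathrm{tow}(\kappa-c)\le N^{\det}(\epsilon)\le\mathrm{tow}(\kappa+c)$.

(b) $N^{\det}(n,\epsilon)\le(C\log n)^{\kappa+c}$. *If $n\to\infty$, $\kappa/\log^*n\to\infty$ and $\kappa\le\sqrt n/2$, then*
$$N^{\det}(n,\epsilon)=(\log n)^{(1+o(1))\kappa}.$$

*Proof.* (a) The lower bound follows from Proposition 5.2. For the upper bound, use the sets $R_j$ with $\beta=\alpha$. Define a random process $\hat x_j\in R_j$ as follows. Let $\hat x_0=0$. For each $a\in I(x)$, draw $M_j$ samples $X$ of $\pi_{x,a}$, and let the $a$-transition of $\hat x_j$ be the empirical distribution of the resulting $\hat X_{j-1}$.

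This empirical distribution is within expected total variation distance $\sqrt{|R_{j-1}|/M_j}\le\eta_j$ of the law of $\hat X_{j-1}$. So $u_j=\sup_x\mathbb E\,\mathbf d_j(x,\hat x_j)$ satisfies $u_j\le\lambda(u_{j-1}+\alpha\eta_j)$, and $u_k\le\alpha\lambda^k$.

Take the least $k$ with $\lambda^k\le\epsilon/(64\alpha)$, and accept if $\mathbf d_k(s,\hat x_k)<\epsilon/4$. If $\mathbf d(s,t)\ge\epsilon$, then $\mathbf d_k(s,t)\ge\epsilon/2$. By Markov's inequality, the test accepts $s$ with probability at least $15/16$ and $t$ with probability at most $1/16$. Its size is at most $\mathrm{tow}(k+c)$ by (4.1).

(b) Let every $Y_j$ consist of the states of $s$ and $t$. Then $e_j$ vanishes on these states. Take the least $k$ and $\ell$ with $\lambda^k\le\epsilon/2$ and $2^{-\ell}\le\epsilon/16$. Accept if $\mathbf d_k(s,\mathrm{Id}_k(x,\ell))<\epsilon/4$. By Lemma 6.2 and Chebyshev's inequality, this test separates $s$ from $t$. Since $8^\ell\le C^k$, it has the stated size.

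For the lower bound, let $b$ be the largest power of two with $b^{4b}\le\sqrt n$. Then $b=\Theta(\log n/\log\log n)$. Let $h$ be maximal with
$$\tfrac14\lambda^{255}\big(\lambda(1-2/b)\big)^h\ge\epsilon .$$
Then $h=(1-o(1))\kappa$ and $h\le\kappa$. For $\sigma\ne\sigma'$, the processes $s_\sigma$ and $s_{\sigma'}$ have at most $n$ states, and by Lemma 5.1 their distance is at least $\epsilon$. By Proposition 6.1, a deterministic test that separates them has size greater than
$$b^{\,h-\log^*b}=(\log n)^{(1-o(1))\kappa}.\qquad∎$$

For $\epsilon=1/n$, deterministic tests need $n^{\Theta(\log\log n)}$ instances, while general tests need only $n^{O(1)}$. Nondeterminism in the context thus gives a superpolynomial saving on finite-state processes. On arbitrary processes it changes the height of the tower by at most a constant.

## 7. Application

Assume-guarantee reasoning as in [GLT16] needs a bound on $\mathbf d(p,s)$, where $p$ is a component and $s$ is its model. We show how to obtain such a bound when $p$ is a black box whose states can be saved but not inspected.

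**Theorem 7.1.** *The following tasks can be solved with error probability at most $1/16$.*

(a) **Certification.** *Given an explicit $n$-state process $s$ and a black box $p$ with any number of states, accept if $\mathbf d(p,s)=0$ and reject if $\mathbf d(p,s)\ge\epsilon$. This takes at most $n\,(C\log n)^{\kappa+c}$ samples.*

(b) **Learning.** *Given a black box $p$ with $n$ states, output a finite process $s$ with $\mathbf d(p,s)<\epsilon$. This takes at most $n^2\,(C\log(n/\epsilon))^{\kappa+c}$ samples.*

*Proof.* Let $k$ be least with $\lambda^k\le\epsilon/2$. In each part we choose an accuracy $\zeta=2^{-\ell}$ with $1/\zeta\le C^k$. Define subprobability distributions by
$$\nu_k=\delta(p),\qquad \nu_{j-1}=\frac1\alpha\sum_x\nu_j(x)\sum_{a\in I(x)}\pi_{x,a}.$$
To sample $\nu_j$, walk $k-j$ steps from $p$ with uniformly chosen actions, and abandon the walk if an action is disabled.

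Given a dictionary, put $g_j(x)=\mathbb E\,\mathbf d_j(x,\mathrm{Id}_j(x,\ell))$, so that $g_j\le\zeta+e_j$. The procedure $\mathrm{Fit}_j(x)$ draws $\lceil|Y_{j-1}|/\zeta^2\rceil$ samples of each $\pi_{x,a}$ and applies $\mathrm{Id}_{j-1}(\cdot,\ell)$ to them. It returns the process whose transitions are the empirical distributions of the results. Each empirical distribution has root mean square total variation error at most $\zeta$. Hence
$$\|\mathbf d_j(x,\mathrm{Fit}_j(x))\|_2\le\max_{a\in I(x)}\pi_{x,a}(g_{j-1})+\sqrt\alpha\,\zeta.\tag{7.1}$$

(a) Let every $Y_j$ be the set of states of $s$. For $1\le j<k$, let $Z_j=\mathbf d_j(\mathrm{Fit}_j(x),\mathrm{Id}_j(x,\ell))$ with $x$ drawn from $\nu_j$, and let $Z_j=0$ if the walk is abandoned. Let $Z_k=\mathbf d_k(\mathrm{Fit}_k(p),s)$. These are distances between explicit processes.

Using $O(\zeta^{-2}\log2k)$ trials for each $j$, estimate all the means $\mathbb EZ_j$ within $\zeta$, with total error probability at most $1/16$. Accept if all estimates are at most $4\sqrt\alpha\,\zeta$. Assume from now on that the estimates are accurate.

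If $\mathbf d(p,s)=0$, then every state reachable from $p$ is at distance 0 from a state of $s$. So $e_j=0$ on these states, and (7.1) gives $\mathbb EZ_j\le3\sqrt\alpha\,\zeta$. The algorithm accepts.

Conversely, suppose that it accepts. Then $\mathbb EZ_j\le5\sqrt\alpha\,\zeta$ for all $j$. Put $u_j=\nu_j(g_j)$ for $j<k$ and $u_k=\mathbf d_k(p,s)$. We have $u_0=0$, and the triangle inequality and (7.1) give
$$u_j\le\mathbb EZ_j+\alpha u_{j-1}+\sqrt\alpha\,\zeta .$$
Hence $u_k\le6k\alpha^k\zeta$. Choosing $\zeta<\epsilon/(12k\alpha^k)$ yields $\mathbf d(p,s)<\epsilon$. There are $C^k$ calls of $\mathrm{Fit}$, each making at most $nC^k$ calls of $\mathrm{Id}$, so Lemma 6.2 gives the sample bound.

(b) We build the dictionary from the bottom up. Let $Y_0=\{0\}$ and $M=\lceil n/\zeta^2\rceil$. For $j=1,\dots,k-1$, make $M$ attempts to sample $\nu_j$. Let $Y_j$ consist of $0$ and of $\mathrm{Fit}_j(x)$ for each instance $x$ obtained. Output $\mathrm{Fit}_k(p)$.

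The right side of (7.1) is at most $\bar e_j(x)+2\sqrt\alpha\,\zeta$. Given $Y_0,\dots,Y_{j-1}$, each state $x$ therefore satisfies
$$\mathbb E\min_{y\in Y_j}\mathbf d_j(x,y)^2\le(1-\nu_j(x))^M+\big(\bar e_j(x)+2\sqrt\alpha\,\zeta\big)^2 .$$
Moreover,
$$\sum_x\nu_j(x)(1-\nu_j(x))^M\le n/M\le\zeta^2,\qquad \nu_j(\bar e_j^{\,2})=\alpha\,\nu_{j-1}(e_{j-1}^2).$$
Put $E_j=(\mathbb E\,\nu_j(e_j^2))^{1/2}$. By Minkowski's inequality,
$$E_j\le3\big(\sqrt\alpha\,E_{j-1}+3\sqrt\alpha\,\zeta\big)+4\sqrt\alpha\,E_{j-1}.$$
So $E_j\le(16\sqrt\alpha)^j\zeta$, and
$$\|\mathbf d_k(p,\mathrm{Fit}_k(p))\|_2\le\sqrt\alpha\,E_{k-1}+2\sqrt\alpha\,\zeta\le(16\sqrt\alpha)^k\zeta .$$
Choose $\zeta$ so that this is at most $\epsilon/8$, and apply Chebyshev's inequality. There are at most $n^2C^k$ calls of $\mathrm{Id}$, and $\log M=O(\log(n/\epsilon))$. Lemma 6.2 gives the sample bound. ∎

A certifier separates $s$ from every process at distance at least $\epsilon$, and so does a learner with accuracy $\epsilon/2$. In the range of Theorem 6.3(b), both tasks therefore need $(\log n)^{(1-o(1))\kappa}$ samples. In particular, for $\epsilon=n^{-\theta}$ with fixed $\theta>0$, both have sample complexity
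$$n^{\left(\theta/\log_2(1/\lambda)+o(1)\right)\log_2\log_2 n}.$$
Once a component has been certified, Proposition 3.4 bounds the effect of replacing it by its model in every PGSOS context.

## 8. Conclusions

Requiring uniform continuity of PGSOS operators and of success probabilities determines a coarsest metric, the symmetrized ready simulation distance (Theorem 4.4). Every positive distance can be observed, but in general only with a non-elementary number of copies (Theorem 5.3). On finite-state processes the cost is polynomial in $1/\epsilon$ and $\log n$ when the context may use nondeterminism. For black-box experiments it is $(\log n)^{(1+o(1))\kappa}$ (Theorem 6.3), and the same factor governs certification and learning (Theorem 7.1).

Three questions remain. The exponents in Theorem 5.3(b) do not match, and we have not optimized the powers of $n$ in Theorem 7.1. All our results assume $\lambda<1$, and the undiscounted case needs a different formulation because iteration is discontinuous there [GLT16]. Finally, our tests sample one transition many times in a single step. It would be interesting to find the corresponding costs for calculi that restrict this form of copying.
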